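\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\WOne}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}

\title{On the W[1]-Completeness of Grundy Domination Problems:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Grundy Domination} asks for a long sequence of vertices in which each vertex dominates something that its predecessors have missed. Scheffler proved that this problem, its total, L- and Z-variants, their connected versions, and two related problems on bipartite graphs and hypergraphs are \WOne-complete when parameterized by the solution size. We give a short proof of this theorem that relies only on the \WOne-completeness of \textsc{Clique}. The hardness proof needs no gadgets: it builds one bipartite graph with two kinds of edges and counts each kind separately. Completing the two sides of this graph to cliques settles all four variants and their connected versions at once. Membership in \WOne{} follows for all ten problems from one reduction back to \textsc{Clique}.
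\end{abstract}

\section{Introduction}

\paragraph{Grundy Domination Problems}
Suppose that we list vertices of a graph one at a time, and that each new vertex has to dominate a vertex that is still undominated. Such lists are called \emph{dominating sequences}. Bre\v{s}ar et al.~\cite{dom} began the study of their maximum length, both for graphs and for hypergraphs. Exchanging closed neighborhoods for open ones in one or both places of the definition yields \emph{total dominating sequences}~\cite{total}, \emph{$Z$-sequences} and \emph{$L$-sequences}~\cite{zl}. Each of the four types has a connected version~\cite{haynes}.

\paragraph{Parameterized Results}
Scheffler~\cite{scheffler} showed that all the resulting problems are \WOne-complete for the parameter solution size. His proof passes through an auxiliary problem on bipartite graphs, \textsc{One-Sided Grundy Total Domination}. He reduces \textsc{Multicolored Clique} to it using selection, verification and blocker gadgets. The analysis takes seven lemmas, most of which serve to show that a long sequence can be assumed to visit the gadgets in the intended order. Two different co-bipartite constructions then transfer the hardness to the four variants, and Boolean circuits establish membership in \WOne.

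The auxiliary problem is also known under other names. It asks for a large uniquely restricted matching~\cite{golumbic}, or semi-induced matching~\cite{cln}, in a bipartite graph. Chaudhary and Zehavi~\cite{chaudhary} proved that finding uniquely restricted matchings is \WOne-hard on general graphs. In the bipartite complement, the problem concerns the semi-ladder index, for which Manurangsi~\cite{manurangsi} recently gave hardness results; his \NP-hardness proof starts from a promise version of a biclique problem. We use none of these results.

\paragraph{Our Contribution}
We reprove Scheffler's completeness theorem in full (Theorem~\ref{thm:main}), including hardness on co-bipartite graphs. The results of~\cite{scheffler} on zero forcing are not treated here.

Our reduction does not control the order of a sequence at all. Its bipartite graph has \emph{matching edges}, which encode a clique, and \emph{conflict edges}. The central observation is that no sequence can use more than $2k$ conflict edges, where $k$ is the size of the sought clique. Taking slightly more than $2k$ copies of each matching edge therefore creates a gap between yes- and no-instances. This gap also absorbs the differences between the four types of sequences, so one graph and one threshold serve for all of them.

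Several ingredients have appeared before. Conflict graphs of partial assignments go back to Feige et al.~\cite{fglss}. Chalermsook et al.~\cite{cln} add a perfect matching to the bipartite double cover of a graph product and count the two kinds of edges separately, in order to show that semi-induced matchings are hard to approximate. The effect of copying vertices on dominating sequences is described by the formula for lexicographic products in~\cite{products}. Our bound on conflict edges rests on the transitivity of equality, which Dreier et al.~\cite{dreier} use in the same way to exclude large half-graphs from an \textsc{Independent Set} instance. Turning both sides into cliques is taken from~\cite{scheffler}, and the prefix and suffix bounds in Lemma~\ref{lem:cobip} also occur in the work of Roy and Hariharasubramanian~\cite{roy}. What we add is the combination of these ideas into a parameterized reduction with a gap.

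\section{Preliminaries}

\paragraph{General Notions}
Graphs are finite and simple, and $[k] = \{1,\dots,k\}$. The open and the closed neighborhood of a vertex $v$ are $N(v)$ and $N[v]$. A graph is \emph{co-bipartite} if its vertex set splits into two cliques. A \emph{hypergraph} $(X,\mathcal E)$ is a finite set $X$ together with a family $\mathcal E$ of subsets of $X$.

\paragraph{Parameterized Complexity}
An \emph{\FPT{} reduction} maps an instance $(x,k)$ to an equivalent instance with parameter at most $g(k)$ in time $g(k)\cdot|x|^{O(1)}$, for a computable function $g$. The class \WOne{} is closed under these reductions. The problem \textsc{Clique} asks whether a graph $G$ has $k$ pairwise adjacent vertices. The following theorem is the only external result that we need.

\begin{theorem}[Downey and Fellows~\cite{downey}]\label{thm:clique}
\textsc{Clique} parameterized by $k$ is \WOne-complete.
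\end{theorem}

\section{Grundy Domination Problems}

\subsection{Definitions}

All sequences of this paper follow one pattern.

\begin{definition}\label{def:seq}
Let $U$ be a set, and let two sets $P(v)$ and $Q(v)$ be given for each $v\in U$. A sequence $(v_1,\dots,v_\ell)$ of distinct elements of $U$ is \emph{legal} if there are \emph{witnesses} $w_1,\dots,w_\ell$ such that
\[
  w_j\in P(v_j)\ \text{ for all } j \qquad\text{and}\qquad w_j\notin Q(v_i)\ \text{ for all } i<j .
\]
\end{definition}

Equivalently, $P(v_j)\setminus\bigcup_{i<j}Q(v_i)$ is non-empty for every $j$. Table~\ref{tab:types} lists six choices of $U$, $P$ and $Q$. Each of them defines a parameterized problem: given the graph or hypergraph and the parameter $\ell\geq 1$, decide whether a legal sequence of length at least $\ell$ exists. In the \textsc{Connected} versions of the first four problems, the vertices of the sequence must also induce a connected subgraph. This makes ten problems in total.

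\begin{table}[ht]
\centering\small
\caption{The problems considered here. In the first four rows, the input is a graph $G$. In the fifth row it is a bipartite graph with sides $A$ and $B$, and in the last row it is a hypergraph $(X,\mathcal E)$.}\label{tab:types}
\medskip
\begin{tabular}{lllll}
\toprule
problem & type of sequence & $U$ & $P(v)$ & $Q(v)$\\
\midrule
\textsc{Grundy Domination} & dominating & $V(G)$ & $N[v]$ & $N[v]$\\
\textsc{Grundy Total Domination} & total dominating & $V(G)$ & $N(v)$ & $N(v)$\\
\textsc{L-Grundy Domination} & $L$-sequence & $V(G)$ & $N[v]$ & $N(v)$\\
\textsc{Z-Grundy Domination} & $Z$-sequence & $V(G)$ & $N(v)$ & $N[v]$\\
\midrule
\textsc{One-Sided Grundy Total Domination} & total dominating & $A$ & $N(v)$ & $N(v)$\\
\textsc{Grundy Covering in Hypergraphs} & covering & $\mathcal E$ & $v$ & $v$\\
\bottomrule
\end{tabular}
\end{table}

\begin{observation}\label{obs:basic}
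The following statements hold.
\begin{enumerate}
\item A $Z$-sequence belongs to each of the first four types, and a sequence of any of these types is an $L$-sequence.
\item None of the ten problems changes if we ask for length exactly $\ell$.
\end{enumerate}
\end{observation}

\begin{proof}
The first statement follows from $N(v)\subseteq N[v]$. For the second, note that deleting an entry keeps a sequence legal. In a connected sequence, we delete a leaf of a spanning tree.
\end{proof}

It is convenient to record the one-sided sequences together with their witnesses.

\begin{definition}
Let $H$ be a bipartite graph with sides $A$ and $B$. A \emph{staircase} is a sequence of edges $(a_1b_1,\dots,a_\ell b_\ell)$ with $a_p\in A$ and $b_p\in B$ such that $a_pb_q\notin E(H)$ whenever $p<q$. The maximum length of a staircase is denoted by $\tau(H)$.
\end{definition}

The $a_p$ are distinct, since $b_q$ is adjacent to $a_q$ but to no earlier $a_p$. Thus, \textsc{One-Sided Grundy Total Domination} asks whether $\tau(H)\geq\ell$. So does \textsc{Grundy Covering in Hypergraphs} on the hypergraph $(B,\{N(a)\mid a\in A\})$. Reading a staircase backwards shows that $\tau(H)$ does not change when the two sides are exchanged.

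\subsection{An Auxiliary Problem: Long Staircases}

In this subsection, we show that $\tau(H)$ is hard to determine even up to a small additive error.

\begin{theorem}\label{thm:gap}
Let $G$ be a graph with at least one edge, let $2\leq k\leq |V(G)|$, and let $\Gamma=(2k+6)\binom k2$. We can construct in polynomial time a bipartite graph $H$ such that $\tau(H)\geq\Gamma$ if $G$ has a clique of size $k$, and $\tau(H)\leq\Gamma-6$ otherwise.
\end{theorem}

Put $m=\binom k2$ and $t=2k+6$, so that $\Gamma=tm$. A \emph{label} is a map $f\colon\{i,j\}\to V(G)$, where $i,j\in[k]$ are distinct and $f(i)f(j)\in E(G)$. We think of $f$ as a proposal for the $i$-th and the $j$-th vertex of the clique. Two labels \emph{conflict at $i$} if both are defined at $i$ and take different values there. They are \emph{compatible} if they conflict nowhere.

For each label $f$ and each $s\in[t]$, the graph $H$ has a vertex $a(f,s)\in A$ and a vertex $b(f,s)\in B$, both of which carry the label $f$. There are two kinds of edges.
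\begin{description}
\item[Matching Edges] The vertex $a(f,s)$ is adjacent to $b(f,s)$.
\item[Conflict Edges] The vertex $a(f,s)$ is adjacent to $b(g,s')$ whenever $f$ and $g$ conflict.
\end{description}
There are $2m|E(G)|$ labels, so the construction takes polynomial time. We begin with the yes-instances.

\begin{lemma}\label{lem:yes}
If $G$ has a clique $\{u_1,\dots,u_k\}$ of size $k$, then $\tau(H)\geq\Gamma$.
\end{lemma}

\begin{proof}
Restricting the map $i\mapsto u_i$ to the two-element subsets of $[k]$ gives $m$ pairwise compatible labels. No conflict edge joins two vertices with these labels. Hence, their $tm$ matching edges form an induced matching, which is a staircase in any order.
\end{proof}

For the no-instances, we count the two kinds of edges separately.

\begin{lemma}\label{lem:no}
If $G$ has no clique of size $k$, then $\tau(H)\leq\Gamma-6$.
\end{lemma}

\begin{proof}
Let $(a_1b_1,\dots,a_\ell b_\ell)$ be a staircase, and let $f_p$ and $g_p$ be the labels of $a_p$ and $b_p$. Since vertices on opposite sides with conflicting labels are adjacent, we know that
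\begin{equation}\label{eq:star}
  f_p \text{ and } g_q \text{ are compatible whenever } p<q. \tag{$*$}
\end{equation}

\emph{There are at most $t(m-1)$ matching edges.} If $a_pb_p$ is a matching edge, then $f_p=g_p$. By~\eqref{eq:star}, the labels of the matching edges in the staircase are therefore pairwise compatible. Distinct compatible labels have distinct domains. If there were $m$ of them, their union would be a map $[k]\to V(G)$ that sends every pair to an edge, and its image would be a clique of size $k$. So at most $m-1$ labels occur, each on at most $t$ matching edges.

\emph{There are at most $2k$ conflict edges.} Otherwise, there are an index $i\in[k]$ and three positions $p<q<r$ at each of which the two labels conflict at $i$. All six labels are then defined at $i$. Applying~\eqref{eq:star} to $q<r$, to $p<r$ and to $p<q$ gives
\[
  f_q(i)=g_r(i)=f_p(i)=g_q(i),
\]
although $f_q$ and $g_q$ conflict at $i$; a contradiction.

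Altogether, $\ell\leq t(m-1)+2k=\Gamma-6$.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:gap}.

\subsection{W[1]-Completeness of the Ten Problems}

By Observation~\ref{obs:basic}, it suffices to produce long $Z$-sequences in the yes-case and to rule out long $L$-sequences in the no-case. The next lemma does both.

\begin{lemma}\label{lem:cobip}
Let $H$ be a bipartite graph with sides $A$ and $B$, and let $H'$ arise from $H$ by completing $A$ and $B$ to cliques. Then $H'$ has a connected $Z$-sequence of length $\tau(H)$, and each $L$-sequence of $H'$ has length at most $\tau(H)+5$.
\end{lemma}

\begin{proof}
All neighborhoods are taken in $H'$. If $(a_1b_1,\dots,a_\ell b_\ell)$ is a staircase of $H$, then $(a_1,\dots,a_\ell)$ is a $Z$-sequence of $H'$ with witnesses $b_1,\dots,b_\ell$. It is connected because $A$ is a clique.

Now let $(v_1,\dots,v_\ell)$ be an $L$-sequence of $H'$ with witnesses $w_1,\dots,w_\ell$. As $\tau(H)$ is symmetric in the two sides, we may take $v_1\in A$. Let $r$ be maximal with $v_1,\dots,v_r\in A$. If $r\geq3$, then $A\subseteq N(v_1)\cup N(v_2)$ forces $w_3,\dots,w_r$ to lie in $B$, so $(v_3w_3,\dots,v_rw_r)$ is a staircase of $H$. Hence, $r\leq\tau(H)+2$ in any case.

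If $\ell>r$, then $v_{r+1}\in B$, and $N(v_1)\cup N(v_{r+1})$ contains every vertex except possibly $v_1$ and $v_{r+1}$. For $p>r+1$, the witness $w_p$ is thus one of these two vertices. In particular, $w_p\neq v_p$. So $w_p\in N(v_p)$, and no later position has the same witness. There are therefore at most two such $p$, which gives $\ell\leq r+3\leq\tau(H)+5$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Scheffler~\cite{scheffler}]\label{thm:main}
Parameterized by the solution size, each of the following problems is \WOne-complete:
\begin{itemize}
\item \textsc{(Connected) Grundy Domination},
\item \textsc{(Connected) Grundy Total Domination},
\item \textsc{(Connected) L-Grundy Domination},
\item \textsc{(Connected) Z-Grundy Domination},
\item \textsc{One-Sided Grundy Total Domination},
\item \textsc{Grundy Covering in Hypergraphs}.
\end{itemize}
The problems in the first four items remain \WOne-hard on co-bipartite graphs.
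\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:clique}, we only have to give \FPT{} reductions from and to \textsc{Clique}.

\medskip\noindent\textbf{Hardness}\quad
Let $(G,k)$ be an instance of \textsc{Clique}. We may assume that it satisfies the conditions of Theorem~\ref{thm:gap}, since all other instances are trivial. Take $H$ and $\Gamma$ from that theorem, and note that $\Gamma$ depends only on $k$. The graph $G$ has a clique of size $k$ if and only if $\tau(H)\geq\Gamma$. This settles the one-sided problem and the hypergraph problem.

For the other eight problems, we output $(H',\Gamma)$, where $H'$ is the co-bipartite graph of Lemma~\ref{lem:cobip}. If $G$ has a clique of size $k$, then $H'$ has a connected $Z$-sequence of length at least $\Gamma$. Otherwise, each $L$-sequence of $H'$ has length at most $(\Gamma-6)+5<\Gamma$. By Observation~\ref{obs:basic}, all eight answers are yes in the first case and no in the second.

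\medskip\noindent\textbf{Membership}\quad
Consider an instance of any of the ten problems with parameter $\ell$, and let $U$, $P$ and $Q$ be as in Table~\ref{tab:types}. For a connected problem, let $\mathcal T$ be the set of all trees on the vertex set $[\ell]$. For the other problems, let $\mathcal T$ contain only the edgeless graph on $[\ell]$.

We define a graph $K$ whose vertices are the tuples $(T,i,v,w)$ with $T\in\mathcal T$, $i\in[\ell]$, $v\in U$ and $w\in P(v)$. Its edges join $(T,i,v,w)$ to $(T,j,v',w')$ whenever
\begin{itemize}
\item $i<j$, $v\neq v'$ and $w'\notin Q(v)$, and
\item if $ij\in E(T)$, then $v$ and $v'$ are adjacent in the input graph.
\end{itemize}
A clique of size $\ell$ in $K$ uses a single $T$ and contains one tuple $(T,i,v_i,w_i)$ for each $i\in[\ell]$. Such tuples are pairwise adjacent exactly if $(v_1,\dots,v_\ell)$ is legal with witnesses $w_1,\dots,w_\ell$ and, for a connected problem, $i\mapsto v_i$ maps $T$ to a spanning tree of the subgraph induced by the sequence. By Observation~\ref{obs:basic}, $K$ thus has a clique of size $\ell$ if and only if we started from a yes-instance. Since $|\mathcal T|\leq\ell^\ell$, this is an \FPT{} reduction.
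\end{proof}

\section{Conclusion}

We have derived the \WOne-completeness of ten Grundy domination problems from one reduction in each direction. On the hardness side, the main step is the bound of two conflict edges per clique position in Lemma~\ref{lem:no}. As in~\cite{scheffler}, the new parameter is cubic in $k$, and we leave open whether some reduction from \textsc{Clique} achieves a linear parameter. The gap in Theorem~\ref{thm:gap} is only additive. It would be interesting to know whether an equally elementary construction gives a constant multiplicative gap.

\end{document}
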